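\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm,bm}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\id}{\bm{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stress-free dislocation fields at finite rotation:
How the Nye tensor determines the orientation of a crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a Nye dislocation density tensor is stress-free at finite
lattice rotation, and how far it then fixes the crystalline axes. We derive
six polynomial compatibility conditions, whose only root at a point is
generically the absolute orientation there. We show that on any connected
body a smooth nonzero density belongs to at most twenty rotation fields,
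unless all its Burgers vectors are parallel. In that case the rotation
fields form at most two circles. We find the sharp number of rotation fields
in three settings: one for a square-integrable density in all of space, two
for a periodic density, and four for a polycrystal with sharp walls and
non-parallel Burgers vectors. No smallness is assumed of the rotations or of
the density.
\end{abstract}

\maketitle

\section{Introduction}
Dislocations allow a crystal to turn its axes without straining its lattice.
The turning may be spread through the volume, as in Nye's bent
crystals,\cite{Nye} or confined to grain boundaries obeying Frank's
formula.\cite{Frank} Limkumnerd and Sethna\cite{LS} showed that the
stress-free densities of the linear theory are exactly
\begin{equation}\label{E:linear}
  \rho_{ij}=\partial_j\Lambda_i-\delta_{ij}\partial_m\Lambda_m ,
\end{equation}
decomposed them into flat Frank walls, and recovered the rotation vector
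$\Lambda$ from $\rho$ up to an arbitrary constant. (See
Refs.~\onlinecite{Mura} and~\onlinecite{Head} for related work.) These
results hold to first order in the rotation angle.

At finite rotation a density is stress-free when it is the curl of a field
$R(x)$ of rotation matrices, and much less is known. Yavari and
Goriely\cite{YG} constructed examples of zero-stress distributions. Neff and
M\"unch\cite{NM} bounded the gradient of $R$ by its curl.
Acharya\cite{Acharya} in the plane, and Ginster and Acharya\cite{GA} in
space, proved that a nonzero uniform density is never stress-free, although
it has the form (\ref{E:linear}). Acharya also asked for necessary
conditions involving only the density and its derivatives. Bryant and
Clelland\cite{BC} treated a different problem, in which the placement of the
body in space is unknown as well; its solutions depend on arbitrary
functions. In section~\ref{sec:Compat} we answer Acharya's question, and
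give a criterion that is also sufficient.

Our main concern is the inverse problem: how many rotation fields carry the
same dislocations? We know of no earlier bound for a general density. The
linear answer is always a three-parameter family. In sections~\ref{sec:Pairs}
and~\ref{sec:Count} we prove that the exact answer is at most twenty, apart
from the perfect crystal and the crystal with a single Burgers direction.
One geometrical step is deferred to appendix~\ref{app:triples}. In
sections~\ref{sec:Space} and~\ref{sec:Walls} we obtain sharp counts for
localized states, periodic states and polycrystals.
Appendix~\ref{app:examples} contains examples of non-uniqueness.

\section{The general stress-free dislocation density at finite rotation}
\label{sec:Compat}
Let the body $\Omega\subset\mathbb{R}^3$ be open and connected, and let
$R(x)\in SO(3)$ take laboratory vectors to lattice vectors. Its dislocation
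density is
\begin{equation}\label{E:main}
  \alpha=\curl R,\qquad \alpha_{aj}=\varepsilon_{jkl}\partial_kR_{al}.
\end{equation}
The first index gives the Burgers vector in the lattice frame, and the
second gives the line direction in the laboratory. We write $[v]$ for the
matrix of $v\times{}$ and $\Rot(n,\phi)$ for the rotation by $\phi$ about
$n$. For $R\simeq\id+[\Lambda]$, the tensor $\rho=-\alpha^T$ reduces to
(\ref{E:linear}).

We regard $\alpha$ as given, and call $R$ a \emph{solution}. Until
section~\ref{sec:Walls}, $\alpha$ is smooth. Every measurable solution is
then smooth.\cite{GA}

Define the lattice curvature $K$ by $\partial_kR=R[Ke_k]$. Then
(\ref{E:main}) is Nye's relation $R^T\alpha=(\tr K)\id-K^T$. For any trial
rotation $Q$, set
\begin{equation}\label{E:K}
  A=Q^T\alpha,\qquad t=\tr A,\qquad K=\tfrac12t\id-A^T .
\end{equation}
We call $t$ the screw content. Equation~\ref{E:main} is equivalent to
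\begin{equation}\label{E:ode}
  \partial_kR=R\,[K(x,R)e_k].
\end{equation}
Along any path this is an ordinary differential equation, so \emph{two
solutions that agree at one point agree everywhere}.

Let $D_k$ denote $\partial_k$ plus the derivative in $Q$ along $Q[Ke_k]$,
so that $D_kA=Q^T\partial_k\alpha-[Ke_k]A$. The classical integrability
condition\cite{BL} for (\ref{E:ode}) is the vanishing of
$\Phi_{ij}=\varepsilon_{jkl}D_kK_{il}+(\cof K)_{ij}$. Substituting
(\ref{E:K}) gives
\begin{gather*}
  \Phi_{ij}=\tfrac12\varepsilon_{ijk}D_kt-L_{ji}-(\alpha^T\alpha)_{ij}
  +(\cof K)_{ij},\\
  L_{ji}=\varepsilon_{jkl}Q_{al}\partial_k\alpha_{ai},\\
  \cof K=(\cof A)^T+\tfrac12tA-\tfrac14t^2\id .
\end{gather*}
With $w_p=\varepsilon_{pij}K_{ij}$, the antisymmetric part is
\[
  \varepsilon_{mij}\Phi_{ij}=(Q^T\dive\alpha)_m+\big((K-K^T)w\big)_m .
\]
The last term is zero, since $w$ lies along the axis of $K-K^T$. Thus this
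part says only that dislocation lines do not end. The symmetric part of
$\Phi$ is $-E$, where
\begin{equation}\label{E:E}
  \boxed{\begin{aligned}
  E(x,Q)={}&\sym\big(L-Q^T\cof\alpha-\tfrac12t\,Q^T\alpha\big)\\
  &+\alpha^T\alpha+\tfrac14t^2\id .
  \end{aligned}}
\end{equation}
These are six polynomials in $Q$, with coefficients built from $\alpha$ and
$\nabla\alpha$.

\begin{theorem}\label{thm:compat}
(a) Every solution satisfies $E(x,R(x))=0$.

(b) Let $\dive\alpha=0$ on a body that is star-shaped about the origin. Then
$\alpha$ is stress-free if and only if some root of $E(0,\cdot)$, continued
along rays by (\ref{E:ode}), remains a root everywhere. The continued root
is a solution.

(c) Fix $R$ and $\nabla R$ at a point. Unless the eighteen second
derivatives of $R$ lie in a set of codimension at least two, $R$ is the only
root of $E$ at that point, and hence the only solution.
\end{theorem}
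\begin{proof}
Part (a) and the necessity in (b) have just been shown. For sufficiency we
follow the usual proof of Frobenius' theorem. Write
$Q^T\partial_kQ=[W_k]$ with $W_k=Ke_k+Z_k$, so that $x_kZ_k=0$. Contract the
identity $\partial_kW_l-\partial_lW_k+W_k\times W_l=0$ with $x_k$ and use
$\Phi=0$. With $r=|x|$, the result is $\partial_r(rZ_l)=B\,(rZ_l)$ for a
matrix $B$ that is continuous along each ray. Hence $Z_l=0$.

For (c), take $R=\id$ at the point and let $Q\ne\id$ have axis $n$. The
conditions $\dive\alpha=0$, $E(\id)=0$ and $E(Q)=0$ are fifteen affine
equations for $\nabla\alpha$. A relation among their linear parts consists
of a vector $c$ and symmetric matrices $Y_0,Y_1$ with
\[
  Y_0[v]+Y_1[Q^Tv]=(c\cdot v)\id\quad\text{for all }v .
\]
The trace gives $c=0$. If $Y_1=0$ then $Y_0=0$, so the first nine equations
are independent. The second derivatives of $R$ are determined by
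$\nabla\alpha$, and so they parametrize the eighteen-dimensional solution
space of these nine equations.

Taking $v=n$ gives $Y_0+Y_1=y\,n\otimes n$. Then
$Y_1[(Q^T-\id)v]=-y(n\otimes n)[v]$ determines $Y_1$ from the number $y$.
There is therefore at most one relation, and $E(Q)=0$ imposes at least five
further conditions. Letting $Q$ vary over three dimensions leaves
codimension at least two.
\end{proof}

The existence of a root at every point is a condition on $\alpha$ and
$\nabla\alpha$ alone. The trace of $E=0$ already gives an explicit one:
\begin{equation}\label{E:trace}
  R:\curl\alpha=\tfrac12|A|^2+|\sym A|^2-\tfrac14t^2\ge\tfrac12|\alpha|^2 .
\end{equation}
The singular values of $\curl\alpha$ must therefore sum to at least
$|\alpha|^2/2$. For constant $\alpha$ this is the theorem of Ginster and
Acharya.\cite{GA}

\section{Pairs of rotation fields with the same dislocations}
\label{sec:Pairs}
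What do two distinct solutions $R$ and $R'$ look like? They differ at every
point, so on any ball $R'=RQ$ with $Q=\Rot(n,\phi)$, where the \emph{axis}
$n$ and the angle $0<\phi<2\pi$ are smooth. We call vectors perpendicular to
$n$ horizontal, write $P$ for the projection onto them, and let $i$ act on
them as $n\times{}$. With $\zeta=e^{i\phi}-1$,
\begin{equation}\label{E:u}
  R'-R=R\,\zeta P=\nabla u
\end{equation}
for some vector field $u$, because the left side has no curl.

Since $u$ is constant along $n$, the flow of $n$ preserves the tensor
$(\nabla u)^T\nabla u=|\zeta|^2P$. For horizontal $z$ this says
\begin{equation}\label{E:shear}
  \partial_zn=(h+i\omega)z,\qquad h=-\partial_n\ln|\zeta| .
\end{equation}
The lines of $n$ have an expansion $h$ and a twist $\omega$, but no shear.
(Such maps $u$ are called semiconformal.\cite{BW})

The identity $(\partial_kQ)Q^T=[QK'e_k-Ke_k]$ and equation~\ref{E:K} give
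\begin{gather*}
  (\partial_k\phi)\,n-i\zeta\,\partial_kn=QK'e_k-Ke_k,\\
  K'-K=\tfrac12(t'-t)\id-A^T\zeta P .
\end{gather*}
The horizontal part of the right side of the first equation is at most a
constant times $|\zeta||\alpha|$, so
\begin{equation}\label{E:gradn}
  |\nabla n|\le\text{const}\cdot|\alpha| .
\end{equation}
Differentiating in the direction $n$ gives
\begin{equation}\label{E:along}
  t'-t=2\,\partial_n\phi,\qquad \kappa\equiv\partial_nn=n\times Kn .
\end{equation}
The second equation says that $N=Rn$ is constant along $n$.

Call the pair \emph{level} if $t'=t$ throughout the ball. Equivalently,
$\phi$ is constant along $n$, or $h=0$. By (\ref{E:u}), $RP$ is determined
by $N$, $\phi$ and $du$, all of which are then invariant under the flow.
Hence $Rz$ is constant along $n$ whenever the horizontal field $z$ is
carried by the flow (modulo $n$). Such a field has $P\partial_nz=i\omega z$,
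and therefore
\begin{equation}\label{E:twist}
  \omega=-n\cdot Kn\qquad\text{(level pairs).}
\end{equation}

\begin{lemma}\label{lem:coaxial}
Suppose three distinct solutions are coaxial, that is, share the axis $n$ on
a ball. Then on that ball $t=\omega=0$ and $\alpha=N\otimes l$, with $N$
constant and $l\perp n$.
\end{lemma}
\begin{proof}
Write the solutions as $R\Rot(n,\phi_j)$. By (\ref{E:shear}), the three
chords $|e^{i\phi_j}-e^{i\phi_k}|$ have the same logarithmic derivative
along $n$. A triangle inscribed in the unit circle cannot change its size
without changing its shape. So $h=0$, and all three pairs are level.

The screw content of $R\Rot(n,\phi)$ is
\[
  n\cdot An+\cos\phi\,\tr(PAP)+\sin\phi\,[n]:A .
\]
It takes one value at three angles, so $PAP$ is symmetric and traceless, and
$t=n\cdot An$.

With $t$ held fixed, $E$ is an affine function of the point $e^{i\phi}$ in
the plane. It vanishes at three non-collinear points, and so also at the
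origin, which corresponds to the matrix $Q=N\otimes n$. There $n\cdot Ln=0$,
and $n\cdot En=0$ becomes
\[
  \tfrac12|PAP|^2+|PAn|^2+\tfrac34t^2=0 .
\]
Hence $A=n\otimes l$ with $l\perp n$, and $K=-l\otimes n$. Now
(\ref{E:twist}) gives $\omega=0$. Neither $R$ nor $n$ varies horizontally,
so $N$ is constant.
\end{proof}

The alternative in the next lemma is due to Gromoll and Grove.\cite{GG} We
give a proof because we need the equations.

\begin{lemma}\label{lem:level}
Consider a level pair. If $\omega\equiv0$, then $n$ is normal to a family of
planes, and
\begin{equation}\label{E:riccati}
  \partial_z\kappa=(\kappa\cdot z)\kappa\qquad(z\perp n).
\end{equation}
If $\omega$ has no zeros, then $X=|\omega|^{-1/2}n$ generates a rigid screw
motion of nonzero pitch. This motion preserves the rows of $R$ and $R'$ as
one-forms.
\end{lemma}
\begin{proof}
For every $v$ we have $\partial_vn=\omega\,n\times v+(n\cdot v)\kappa$.
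Equality of mixed derivatives gives
\begin{gather*}
  P\nabla\omega=2\omega\kappa,\\
  P\partial_z\kappa=(\kappa\cdot z)\kappa-\omega^2z+(\partial_n\omega)\,iz .
\end{gather*}
If $\omega\equiv0$, then $n$ is constant in horizontal directions and
(\ref{E:riccati}) follows.

Otherwise put $F=\tfrac12\ln|\omega|$. The first equation says
$\kappa=\nabla F-(\partial_nF)n$. Since $n\cdot\curl n=2\omega$, this gives
$n\cdot\curl\kappa=-\partial_n\omega$. The second equation gives
$n\cdot\curl\kappa=2\partial_n\omega$. So $\partial_n\omega=0$ and
$\kappa=\nabla F$. It follows that $X=e^{-F}n$ has an antisymmetric
gradient, and that $X\cdot\curl X\neq0$. Its flow preserves $n$, $N$, $\phi$
and $du$, and hence $R$ and $R'$.
\end{proof}

\section{Extracting the crystal orientation from the Nye tensor}
\label{sec:Count}
If $\alpha=b\otimes l(x)$ with $b$ constant, we say that $\alpha$ has a
\emph{single Burgers direction}. Every solution $R$ then lies on a circle of
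solutions $\Rot(b,\psi)R$. This is the only way in which a dislocated
crystal can have infinitely many solutions.

\begin{theorem}\label{thm:count}
Let $\alpha\not\equiv0$ be smooth on a connected body.

(a) If $\alpha$ has a single Burgers direction, the solutions form at most
two circles.

(b) Otherwise there are at most twenty solutions.
\end{theorem}

We will often shrink a ball, so that each of finitely many continuous
functions vanishes on it either identically or nowhere. Call a ball
\emph{mixed} if $\alpha$ has no zeros in it and has a single Burgers
direction on none of its open subsets. The following lemma is proved in
appendix~\ref{app:triples}.

\begin{lemma}\label{lem:five}
At most five solutions have the same screw content throughout a mixed ball.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:count}]
First suppose that there is a mixed ball, and that there are twenty-one
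solutions. Shrink the ball so that the rank of $\alpha$ is everywhere one or
everywhere at least two, and any two screw contents agree everywhere or
nowhere. By lemma~\ref{lem:coaxial} we may also arrange that no three
solutions are coaxial at any point. Fix a point of the ball.

\emph{Rank one.} Write $\alpha=b\otimes l$ with $|b|=1$, and put $e=l/|l|$
and $\beta=R^Tb$, so that $t=\beta\cdot l$. For constant vectors $y,z$
perpendicular to $l$ at our point, $E=0$ gives
\begin{equation}\label{E:rankone}
  \sym_{y,z}\,y\cdot\big(\nabla(l\cdot z)\times\beta\big)
  +\tfrac14t^2\,y\cdot z=0 .
\end{equation}
Let $g$ be the part of $\partial_el$ perpendicular to $e$. The part of
$\beta$ perpendicular to $e$ enters (\ref{E:rankone}) only through
$\sym((e\times\beta)\otimes g)$.

If $g\neq0$, the traceless part of (\ref{E:rankone}) is two independent
linear equations, which fix the unit vector $\beta$ up to sign. If $g=0$,
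the trace is a quadratic equation for $t$. In both cases $t$ takes at most
two values. By lemma~\ref{lem:five} there are at most ten solutions, a
contradiction.

\emph{Rank at least two.} We use the eigenvalue method for polynomial
systems.\cite{CLO} Represent $R$ by a unit quaternion $q$, so that its
entries are quadratic forms in $q$. Let $\mathcal W$ be the span of $|q|^2$
and the entries of $\sym A$. At each root of $E$,
\begin{align*}
  t\,|q|^2&=\tr A,\\
  t\big(\tfrac12\sym A-\tfrac14(\tr A)\id\big)
  &=\sym(L-\cof A)+|q|^2\alpha^T\alpha .
\end{align*}
The forms multiplying $t$ span $\mathcal W$. So for each $f\in\mathcal W$
there is a quadratic form $\tilde f$ with $tf=\tilde f$ at every root.

We claim that every cubic form is a combination of elements of $\mathcal W$
with linear coefficients. Rotating both frames, and changing the sign of
$\alpha$ if necessary, we may take $\alpha=\operatorname{diag}(a_1,a_2,a_3)$
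with $a_1,a_2>0$ and $a_3\ge0$. Modulo $\mathcal W$, the forms $|q|^2$,
$R_{11}$ and $R_{22}$ give
\[
  q_0^2\equiv q_3^2\equiv-q_1^2\equiv-q_2^2=:\sigma .
\]
The off-diagonal entries of $\sym A$ give
\begin{equation}\label{E:offdiag}
  \begin{aligned}
  (a_1+a_3)q_1q_3+(a_1-a_3)q_0q_2&\equiv0,\\
  (a_2+a_3)q_2q_3-(a_2-a_3)q_0q_1&\equiv0,\\
  (a_1+a_2)q_1q_2-(a_1-a_2)q_0q_3&\equiv0 .
  \end{aligned}
\end{equation}
If $a_3>0$, then $R_{33}$ gives $\sigma\equiv0$. Multiplying
(\ref{E:offdiag}) by $q_0$, and its first line also by $q_2$, then removes
the four square-free cubics. If $a_3=0$, multiplying the first two lines by
each $q_j$ gives, with both signs,
\begin{gather*}
  q_1q_2q_3\pm\sigma q_0\equiv0,\qquad q_0q_2q_3\pm\sigma q_1\equiv0,\\
  q_0q_1q_3\pm\sigma q_2\equiv0,\qquad q_0q_1q_2\pm\sigma q_3\equiv0 .
\end{gather*}
Again every cubic is removed, and the claim follows.

There is thus a linear map $T$ of the twenty-dimensional space of cubic
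forms such that $(Tf)(q)=t(q)f(q)$ at every root. Evaluation at a root is an
eigenvector of the transpose of $T$, with eigenvalue $t$.

Solutions with the same $t$ give at most five points of projective
three-space. No three are collinear, since collinear means coaxial. For each
such point, two planes through the other points can be chosen to miss it, so
some cubic vanishes at all the points but that one. These eigenvectors are
therefore independent. Eigenvectors with distinct eigenvalues are
independent as well, so there are at most twenty solutions, a contradiction.

\emph{No mixed ball.} By continuity, on each component $U$ of the set
$\{\alpha\ne0\}$ we now have $\alpha=b_U\otimes l$ with a constant unit
vector $b_U$. The fields $\Rot(b_U,\psi)R$ are coaxial solutions on $U$,
with axis $n=R^Tb_U$. Lemma~\ref{lem:coaxial} gives $K=-l\otimes n$ and
$\omega=0$, so $\kappa=l\times n$ and $l=n\times\kappa$. (This local
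structure appears in Ref.~\onlinecite{BC}.) Put $\varrho=1/|l|$ and
$e=\varrho l$. Then (\ref{E:riccati}) becomes
\begin{equation}\label{E:rho}
  \partial_ze=0,\qquad\partial_z\varrho=-(e\times n)\cdot z\qquad(z\perp n).
\end{equation}
In particular $(e\times n)\cdot\nabla\varrho=-1$, which allows at most two
unit vectors $n\perp e$ at a point. Solutions with the same $n$ at a point
differ by a rotation about $b_U$ there, and hence throughout $U$. So the
solutions form at most two circles on $U$.

Suppose there are two, with axes $n$ and $n'$. These are nowhere equal or
opposite, so (\ref{E:rho}) makes $e$ constant and $\partial_e\varrho=0$.
From $K=-l\otimes n$, the polar angles of $n$ and $n'$ about $e$ have
gradients $n/\varrho$ and $n'/\varrho$. Let $2\gamma\in(-\pi,\pi)$ be their
difference, and let $f=e\times(n+n')/|n+n'|$. Then
\[
  \nabla\gamma=f\sin\gamma/\varrho,\qquad\nabla\varrho=-f/\cos\gamma .
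\]
Hence $c=\varrho\tan\gamma$ is constant, and $\sqrt{\varrho^2+c^2}$ has a
unit gradient. So $\alpha$ cannot tend to zero along a finite segment in
$U$, which forces $U=\Omega$. This is case (a).

In every other case, any two solutions lie on one circle over each $U$. Then
$R'R^T$ is constant on each $U$, and its gradient vanishes wherever
$\alpha=0$. It is therefore a single rotation fixing every $b_U$. If the
$b_U$ are all parallel there is at most one circle, and otherwise at most
one solution.
\end{proof}

Two circles do occur (appendix~\ref{app:examples}). We do not claim that the
number twenty is sharp.

\section{Localized and periodic stress-free states}
\label{sec:Space}
The Fourier analysis of Ref.~\onlinecite{LS} takes place in an infinite
crystal. There we can replace twenty by the best possible numbers.

\begin{theorem}\label{thm:space}
Let $\alpha\not\equiv0$ be smooth on $\mathbb{R}^3$.

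(a) There are at most twenty solutions.

(b) If $\alpha$ is square integrable, there is at most one.

(c) If $\alpha$ has three independent periods, there are at most two. If
there are two, $\alpha$ is constant along some direction.
\end{theorem}
\begin{proof}
Suppose a solution exists and $\alpha$ has a single Burgers direction. By
(\ref{E:rho}), $\varrho$ decreases at unit rate along a straight line in the
direction $e\times n$, so $\alpha$ blows up at a finite distance. This is
impossible, and (a) follows from theorem~\ref{thm:count}.

For a pair of solutions the axis $n$ is now defined globally, and
(\ref{E:shear}) gives
\begin{equation}\label{E:null}
  (\dive n)^2-\partial_in_j\,\partial_jn_i=2(h^2+\omega^2).
\end{equation}
The left side is a divergence, familiar from integral formulas for
foliations.\cite{Walczak} In case (b), $\nabla n$ is square integrable by
(\ref{E:gradn}), so the left side integrates to zero by Plancherel's
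theorem. In case (c), the periods of $\alpha$ permute the finitely many
solutions. The solutions and their axes are therefore periodic on a larger
cell, over which the left side again integrates to zero.

In both cases $h=\omega=0$. Thus $n$ is constant on the whole plane
perpendicular to it through each point. Non-parallel planes meet, so $n$ is
constant. Equations~\ref{E:along} and~\ref{E:twist} now give $Kn=0$, so $R$
and $\alpha$ are constant along $n$. This proves (b) and the last assertion
of (c).

Suppose finally that a periodic $\alpha$ has three solutions. If they are
coaxial, lemma~\ref{lem:coaxial} gives a single Burgers direction, which we
have excluded. Otherwise their three constant axes are linearly independent
(see equation~\ref{E:half}). Then $\alpha$ is constant, and so zero by
(\ref{E:trace}).
\end{proof}

A localized density thus fixes even the orientation at infinity, which the
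linear theory leaves free. Appendix~\ref{app:examples} shows that (c) is
sharp, and that (b) fails for densities decaying like $1/|x|$.

\section{Flat Frank walls and polycrystals}
\label{sec:Walls}
Let $R$ jump from $R_-$ to $R_+$ across a wall with unit normal $\nu$. The
density on the wall is a $\delta$-function. Specifying it is the same as
specifying the tangential jump
\begin{equation}\label{E:FB}
  C=(R_+-R_-)(\id-\nu\otimes\nu),
\end{equation}
whose range is spanned by the Burgers vectors. This is Frank's formula at
finite angle.\cite{Frank} We read it as an equation for the two
orientations.

By a polycrystal we mean a body divided by piecewise smooth walls into
finitely many connected grains of constant orientation. We require any two
grains to be linked by a chain of grains with walls in common.

\begin{theorem}\label{thm:walls}
(a) Let $C\nu=0$, and let $c_1\ge c_2$ be the singular values of $C\neq0$ on
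the plane of the wall. A flat wall with this content is stress-free if and
only if $c_1\le2$. It has exactly four solutions if $0<c_2<c_1<2$.

(b) The dislocation density of a polycrystal has at most four solutions,
unless all its Burgers vectors are parallel.
\end{theorem}
\begin{proof}
Every solution is curl-free, and hence constant,\cite{GA} within each grain.
Write
\[
  X=R_+-R_-=C+v\otimes\nu=(\Rot(N,\phi)-\id)R_- ,
\]
and put $s=2|\sin(\phi/2)|$. Computing $XX^T$ in two ways gives
\[
  CC^T+v\otimes v=s^2(\id-N\otimes N).
\]
So $s=c_1$ and $|v|^2=c_1^2-c_2^2$, and $v$ lies in the eigenspace of $CC^T$
for $c_2^2$. If $c_2>0$ this fixes $v$ up to sign. If $c_2=0$, then $v$ runs
over a circle about the Burgers vector.

Conversely, let $c_1\le2$ and take any such $v$. It fixes $X$ and the line
of $N$. Each of the angles $\phi=\pm2\arcsin(s/2)$ then determines the
projection of $R_-$ perpendicular to $N$. This projection consists of two
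orthonormal rows, and so determines $R_-$. That proves (a). It also shows
that a wall with $c_2>0$ allows at most four values of $R_-$, and a wall
with $c_2=0$ at most two circles.

For (b), note that $C$ and $R_-$ determine $R_+$ on a plane, and hence
completely. A solution is therefore fixed by its value in one grain. If
$c_2>0$ at some point of a wall, we are done.

Otherwise, merge neighboring grains of equal orientation. If the Burgers
vectors are not all parallel, some merged grain borders walls with
non-parallel Burgers vectors. Its orientation lies on one of two circles
about each of these vectors. Circles about non-parallel axes meet at most
once, which leaves at most four orientations.
\end{proof}

Part (a) shows that the bound in (b) is attained by a bicrystal.

\section{Conclusions}
We have extended the description of stress-free dislocation densities from
small rotations to arbitrary ones. The linear form (\ref{E:linear}) gives
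way to the polynomial conditions (\ref{E:E}), and the arbitrary constant in
the recovered rotation disappears. A smooth density with more than one
Burgers direction determines the absolute orientation up to finitely many
choices, and generically determines it uniquely from data at a single point.

Two questions remain. The largest finite count we have found for a smooth
density is two, and we have not been able to decide whether three can occur.
We have also not eliminated $Q$ from (\ref{E:E}) in closed form. Throughout,
Burgers vectors are referred to a fixed choice of lattice axes, so the
further ambiguity due to the point group of the crystal is not counted.

\appendix
\section{Rotation fields with the same screw content}
\label{app:triples}
Here we prove lemma~\ref{lem:five}. Suppose that six solutions are pairwise
level on a mixed ball. After shrinking it, no three are coaxial at any
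point, and each pair is either \emph{twisted} ($\omega\ne0$ everywhere) or
\emph{flat} ($\omega\equiv0$). Any two-coloring of the pairs among six
objects contains a triangle of one color. So we may choose $R_0,R_1,R_2$
whose pairs are all twisted or all flat.

Their quaternions are linearly independent, and are orthogonal to a common
unit quaternion. If $S$ is the rotation it represents, then
\begin{equation}\label{E:half}
  R_i=S\,(2\nu_i\otimes\nu_i-\id)
\end{equation}
with linearly independent unit vectors $\nu_i$. The pair $(i,j)$ has axis
$n_{ij}\parallel\nu_i\times\nu_j$, and its angle is, up to sign, twice the
angle between $\nu_i$ and $\nu_j$. The three axes are linearly independent.
The unit vectors $m_i=R_i\nu_i=S\nu_i$ satisfy
\begin{equation}\label{E:gram}
  m_i\cdot m_j=\nu_i\cdot\nu_j .
\end{equation}

\subsection{Three twisted pairs}
The infinitesimal rigid motions preserving the rows of $R_0$ form a Lie
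algebra. A nonzero member cannot vanish at a point of the ball, since its
gradient would vanish there too. So the algebra has dimension at most three.
By lemma~\ref{lem:level} it contains screws $X_{01}$ and $X_{02}$ along
$n_{01}$ and $n_{02}$.

If the rotation vectors of these screws were not parallel, the algebra would
project isomorphically onto $so(3)$. It would then consist of the rotations
about some center, and every point would be a zero of a nonzero member. So
we may scale both rotation vectors to be $e_3$, and $X_{01}-X_{02}$ is a
translation.

Suppose this translation is not along $e_3$. Its brackets with $X_{01}$ then
generate all translations perpendicular to $e_3$. So $R_0$ depends only on
$x_3$, and invariance under a screw of nonzero pitch gives
$K=k\,e_3\otimes e_3$ with $k\neq0$. The screw content of $R_0Q$ is then
$k(Q_{11}+Q_{22})$, which equals that of $R_0$ only for $Q=\id$. This is
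impossible, since $R_1$ is level with $R_0$.

Thus $X_{01}$ and $X_{02}$ are screws about the same line, and likewise
$X_{12}$. All three are tangent to the cylinders about that line, which
contradicts the independence of the axes.

\subsection{Three flat pairs}
We first show that
\begin{equation}\label{E:dist}
  \nu_i=\nabla d_i,\qquad m_i=m_i(d_i)
\end{equation}
for some functions $d_i$. Each $\nu_i$ is tangent to two families of planes,
so its integral curves are straight.

The flow of $n_{01}$ maps its normal planes to one another isometrically.
Give them a common complex coordinate $w$. The angle $\chi$ from $\nu_0$ to
$\nu_1$ depends only on $w$. Let $\nu_0$ have polar angle $\vartheta$, and
put $\eta=e^{2i\vartheta}$ and $c=\cot\chi$. Straightness of $\nu_0$ and
$\nu_1$ gives
\[
  \eta_{\bar w}=-\eta\,\eta_w,\qquad
  \eta_w=\frac{\eta\,c_w}{c-i}+\frac{c_{\bar w}}{c+i}.
\]
Equality of mixed derivatives then requires
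\[
  \frac{c_{ww}}{c-i}\,\eta^2
  +\frac{2c(1+c^2)c_{w\bar w}+4|c_w|^2}{(1+c^2)^2}\,\eta
  +\frac{c_{\bar w\bar w}}{c+i}=0 .
\]
The coefficients are the same on every plane.

The rate at which $\vartheta$ changes from plane to plane is a nonzero
multiple of $\nu_0\cdot\curl\nu_0$. Suppose this rate is nonzero on some
ball. Then all three coefficients vanish there. From $c_{ww}=0$ we get
$c_{w\bar w}=a$ and $|c_w|^2=ac+a'$ with constants $a,a'$. The middle
coefficient gives $ac(1+c^2)+2(ac+a')=0$, which forces $c$ to be constant.
So $\nu_0$ is constant on each plane normal to $n_{01}$. The same argument
applies to $n_{02}$, so $\nu_0$ is constant, a contradiction.

Hence $\nu_0\cdot\curl\nu_0=0$, and straightness gives $\curl\nu_0=0$.
Moreover $\nu_0$ is carried by the flows of $n_{01}$ and $n_{02}$, so
$m_0=R_0\nu_0$ is constant along both. This proves (\ref{E:dist}) for $i=0$,
and the other cases are the same. The $d_i$ are independent coordinates.

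Next we find the level surfaces of $d_i$. Let $\{i,j,k\}=\{0,1,2\}$.
Differentiating $\nu_i\cdot n_{ij}=0$ along $n_{ij}\times\nu_i$ shows that
$n_{ij}$ is a principal direction, and so is $n_{ik}$. If the surfaces are
umbilic throughout, they are parallel planes or concentric spheres.

Otherwise, on a smaller ball, $n_{ij}\perp n_{ik}$. Each of these axes is
then constant along the other. It follows that
$\kappa_{ij}=-\lambda_j\nu_i$, where $\lambda_j$ is the principal curvature
along $n_{ij}$. Taking $z=n_{ik}$ in (\ref{E:riccati}) gives
$\lambda_j\lambda_k=0$. So, after shrinking and relabeling, $n_{ij}$ is a
constant vector $e$, and the surfaces are curved cylinders along $e$. In
this case $\nu_j\perp e$, and $\nu_k$ lies in the span of $\nu_i$ and $e$.

\emph{No $d_i$ is spherical.} Suppose $d_2=|x|$; the signs of the $\nu_i$
are at our disposal. Let $V_i$ be the span of the curve $m_i$. The
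\emph{rank} of $m_i(d_i)\cdot m_j(d_j)$ is the least number of products of
functions of one variable needed to express it. It equals the rank of the
inner product on $V_i\times V_j$, and so is at least
$\dim V_i+\dim V_j-3$.

If another $d_j$ is spherical, with center at distance $D$ from the origin,
then
\[
  m_j\cdot m_2=\frac{d_j^2+d_2^2-D^2}{2d_jd_2}
\]
has rank two. One of the two curves then spans only a plane, on which the
pairing is nondegenerate. That curve has the form $p\,d+p'/d$ with constant
vectors $p,p'$, and cannot have unit length.

If $d_j$ is planar, take $d_j=\nu_j\cdot x$. If it is cylindrical, its
generator is $e=n_{01}$, because $\nu_2$ is not perpendicular to a fixed
vector. Then $\nu_j$ is radial about the line $\mathbb{R}e$, and we take
$d_j$ to be the distance from that line. At most one of $d_0,d_1$ is of this
kind. In all these cases
\[
  m_j\cdot m_2=d_j/d_2\qquad(j=0,1),
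\]
while $m_0\cdot m_1$ is a constant, $d_0/d_1$ or $d_1/d_0$.

The displayed function has rank one, and neither curve in it is constant. So
$V_j$ and $V_2$ are planes. Moreover $V_j$ is spanned by the normal to $V_2$
and a vector $f_j\in V_2$ with $f_j\cdot m_2\propto1/d_2$. Since $|m_2|=1$,
the vectors $f_0$ and $f_1$ must be parallel. Then $V_0=V_1$, and
$m_0\cdot m_1$ has rank two, a contradiction.

\emph{The remaining cases.} If all three $d_i$ are planar, differentiating
(\ref{E:gram}) shows that each $m_i$ is constant. Then $\alpha=0$, which is
excluded. So let $d_0$ be cylindrical along $e=n_{01}$.

The axis $n_{02}=\pm e\times\nu_0$ is not constant. If $d_2$ were
cylindrical, its generator would be $n_{12}$, and would be perpendicular to
every value of $n_{02}$. It would then be parallel to $n_{01}$, which is
impossible. So $\nu_2$ is constant. It lies in the span of $\nu_0$ and $e$
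as $\nu_0$ varies, so $\nu_2=\pm e$.

By (\ref{E:gram}), $m_2(d_2)$ is perpendicular to $m_0(d_0)$ and $m_1(d_1)$,
and is therefore constant. So $R_0e=\mp m_2$ is constant. Also $Ke=0$ for
$R_0$, by (\ref{E:along}) and (\ref{E:twist}). Together these give
$\alpha=b(x)\otimes e$ for some vector field $b$.

For such a density, (\ref{E:rankone}) shows that every solution $R$ has
$t=0$. Then $K=-e\otimes R^Tb$, so $Re$ is constant, and it is perpendicular
to $b(x)$. The direction of $b$ varies on a mixed ball, so $Re$ is fixed up
to sign. Solutions with the same $Re$ are coaxial, and
lemma~\ref{lem:coaxial} allows at most two of each sign. There are thus at
most four solutions, contrary to our assumption of six. This proves
lemma~\ref{lem:five}. \hfill$\square$

\section{Rotation fields sharing a Nye tensor: three examples}
\label{app:examples}
The simplest example is a stack of tilt boundaries, $R=\Rot(e_1,f(x_3))$.
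Put $R'=R\operatorname{diag}(-1,1,-1)$. Then
\[
  R'-R=-2\,e_1\otimes e_1-2\,R(x_3)e_3\otimes e_3
\]
is a gradient. For periodic non-constant $f$, this gives a periodic density
with exactly two solutions.

Our second example is a crystal bent along the involutes of a circle, a
geometry familiar from Nye's work.\cite{Nye} In cylindrical coordinates
$(r,\varphi,x_3)$ on $r>c>0$, let
\[
  \varrho=\sqrt{r^2-c^2},\qquad v_\pm=(\varrho\,\hat r\pm c\,\hat\varphi)/r .
\]
These are curl-free unit fields with $\dive v_\pm=1/\varrho$. The rotations
with rows $(v_\pm,\ e_3\times v_\pm,\ e_3)$ both have
$\alpha=e_2\otimes e_3/\varrho$. Their second rows differ, so they lie on
different circles, and theorem~\ref{thm:count}(a) is sharp.

The last example comes from the Hopf fibration. Regard $x$ as an imaginary
quaternion, and let $M(x)$ be the rotation represented by
$(1+x)/\sqrt{1+|x|^2}$. The unit quaternion $q=(1+x)(1-x)^{-1}$ satisfies
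\[
  dq\,q^{-1}=\lambda M\,dx,\qquad\lambda=2/(1+|x|^2).
\]
The unit vector $H=qe_3q^{-1}$ therefore has $\nabla H=-2\lambda[H]M$. Put
$R_\pm=\Rot(H,\pm\psi)M$ with $\sin\psi=\lambda/4$. Then
\[
  R_+-R_-=2\sin\psi\,[H]M=-\tfrac14\nabla H .
\]
These are distinct, smooth, non-constant rotation fields on $\mathbb{R}^3$
with the same density. Since $\nabla M$, $\nabla H$ and $\nabla\psi$ are all
$O(1/|x|)$, that density lies in $L^p$ for every $p>3$.

\end{document}
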